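\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dbar}{{\bar\partial}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[Cyclicity of the shift in Bergman spaces]
{Cyclicity of the shift in Bergman spaces of simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, in terms of harmonic measure, all bounded simply connected
domains for which multiplication by $z$ on the Bergman space has a cyclic
vector. No regularity of the boundary is assumed. As an application, we
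construct a crescent for which this operator is cyclic on the Bergman space
but not on the Hardy space.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $G\subset\CC$ be a bounded simply connected domain. The Bergman space
$A^2(G)$ consists of the functions analytic in $G$ and square integrable with
respect to area measure $dA$. The {\it shift} $M_z:f\mapsto zf$ is said to be
{\it cyclic} on $A^2(G)$ if there is a function $f\in A^2(G)$, called a
{\it cyclic vector}, whose polynomial multiples are dense in $A^2(G)$.

For which $G$ is the shift cyclic? The same question may be asked in the unit
disc $\DD$: for which $\varphi\in H^\infty(\DD)$ is multiplication by
$\varphi$ a cyclic operator on $A^2(\DD)$? Indeed, the adjoint of a cyclic
operator has no multiple eigenvalues, so $\varphi$ has to be univalent, and
then the operator is unitarily equivalent to the shift on $A^2(\varphi(\DD))$.

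To decide whether the particular vector $f=1$ is cyclic is the classical
problem of polynomial approximation in the mean. The answer is positive for
Jordan domains, while for {\it crescents} (domains bounded by two Jordan curves,
one inside the other, with exactly one common point) it depends on the metric
properties of $G$, see J.~Brennan \cite{Br}. P.~Bourdon \cite{Bo} showed that if
the polynomials are dense in $A^2(G)$, then they are also dense in the Hardy
space $H^2(G)$.

The existence of an arbitrary cyclic vector in $A^2(G)$ or in $H^2(G)$ was
studied by J.~Akeroyd, D.~Khavinson and H.~S.~Shapiro \cite{AKS} and later,
for Bergman spaces, by J.~Akeroyd and K.~Alhami \cite{AA}. It is not a
topological property of the domain. There are no cyclic vectors for the disc
with a radial slit, whereas Akeroyd \cite{Ak} found a slit for which even $1$ is
cyclic. Since $H^2(\DD)$ is densely embedded in $A^2(\DD)$, cyclicity of the
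shift on $H^2(G)$ implies its cyclicity on $A^2(G)$. To our knowledge, no
necessary and sufficient condition for cyclicity on $A^2(G)$ has been given,
and it has not been decided whether the last implication can be reversed. In this
paper we settle both questions.

Fix a conformal map $\psi$ of $G$ onto $\DD$ and put
$$
o=\psi^{-1}(0),\qquad L=\log\frac{e}{1-|\psi|^2}.
$$
Thus, $L(z)$ is comparable to one plus the hyperbolic distance from $o$ to $z$.
Let $\mathcal H$ be the set of functions $\re P(\psi)$, where $P$ is a
polynomial and $P(0)=0$. The harmonic measure of a bounded domain $U$ with
pole at $a$ is denoted by $\omega_U^a$, or just $\omega_U$.

We call a pair $(U,\Omega)$ of disjoint bounded domains a {\it screen} for $G$ if
\begin{itemize}
\item[(S1)] $U\cap\partial G\ne\emptyset$ and $\Omega\subset G$;
\item[(S2)] $\omega_U\le C\omega_\Omega$ for some constant $C$;
\item[(S3)] $L$ has a harmonic majorant in $\Omega$.
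\end{itemize}
These conditions depend neither on the poles nor on the choice of $\psi$.

\begin{theorem}\label{th1}
For every bounded simply connected domain $G$ the following are equivalent:
\begin{itemize}
\item[(i)] the shift is cyclic on $A^2(G)$;
\item[(ii)] there is no screen for $G$;
\item[(iii)] for every $\ve>0$ there exist $H\in\mathcal H$ and a continuous
subharmonic function $u\ge0$ on $\CC$ such that $u\ge1$ on $\partial G$ and
$u\le H+\ve L$ in $G$.
\end{itemize}
\end{theorem}

For example, let $G=\DD\setminus[0,1)$. Take a Jordan domain
$U\supset[0,\frac12)$ whose boundary, apart from the point $\frac12$, is smooth
and lies in $\{|z|<\frac12\}$, and which coincides near $\frac12$ with a sector
of opening $\pi/4$ symmetric about $\RR$. Put
$\Omega=\{|z|<\frac12\}\setminus\overline U$. The densities of $\omega_U$ and
$\omega_\Omega$ on $\partial U$ are comparable to $|z-\frac12|^3$ and
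$|z-\frac12|^{5/3}$, and $L\le C\log(2/|z-\frac12|)$ in $\Omega$. So
$(U,\Omega)$ is a screen.

Condition (S3) cannot be dropped, and this separates the Bergman space
from the Hardy space.

\begin{theorem}\label{th2}
There exists a crescent $G$ such that the shift is cyclic on $A^2(G)$ but not
on $H^2(G)$.
\end{theorem}

The implication (ii)$\Rightarrow$(iii) starts from the usual duality between
subharmonic functions and Jensen measures \cite{Ga} and uses a discretization in
the manner of Furstenberg and Lyons--Sullivan \cite{LS}. To pass from (iii) to a
cyclic vector we solve a $\dbar$-equation. H\"ormander's estimate does not
suffice here, because our weights contain an unbounded factor $e^{\ve L}$. We
gain a small power of a local length scale, as in the work of M.~Christ \cite{Ch}
on doubling weights. Our weights need not be doubling, and the main step is to
build a suitable scale from the conformal geometry of $G$.

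\section{Preliminaries}

Throughout, $D(z,r)=\{\zeta:|\zeta-z|<r\}$ and $d(z)=\dist(z,\partial G)$,
$z\in\CC$. The notation $X\lesssim Y$ means that $X/Y$ is bounded above, and
$X\asymp Y$ means $X\lesssim Y\lesssim X$. Integrals over planar sets are taken
with respect to $dA$, and those over arcs of $\TT=\partial\DD$ with respect to
normalized length $|\cdot|$, unless another measure is shown. By the Koebe theorems,
\begin{equation}\label{koebe}
|\psi'|\,d\asymp1-|\psi|^2,\qquad |\log d|\lesssim L\qquad\text{in }G.
\end{equation}
We identify functions on $G$ and on $\DD$ by means of $\psi$ when convenient.
For an arc $I\subset\TT$ put $\kappa(I)=|I|\log(e/|I|)$.

Besides basic potential theory we use the following three results.

\smallskip
{\it Korenblum's inequality} (\cite{Ko}; see also \cite[Chapter 7]{HKZ}). There
is an absolute constant $K\ge1$ such that if $H\in C(\overline\DD)$ is harmonic
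in $\DD$, $H(0)=0$ and $H\ge-L$, then
\begin{equation}\label{kor}
\int_IH\ge-K\kappa(I)\qquad\text{for every arc }I\subset\TT.
\end{equation}

{\it Hardy's inequality} (Ancona \cite{An}). If all components of an open set
$O\ne\CC$ are simply connected, and $\beta$ is a real compactly supported
Lipschitz function vanishing off $O$, then
\begin{equation}\label{anc}
\int_O\frac{\beta^2}{\dist(\cdot,\partial O)^2}\le16\int_O|\nabla\beta|^2.
\end{equation}

{\it The de la Vall\'ee Poussin theorem} (see \cite[Theorem IV.4.5]{ST}). If
$s_1\ge s_2$ are finite superharmonic functions in an open set, then
$-\Delta s_1\le-\Delta s_2$, as measures, on the set $\{s_1=s_2\}$.

\begin{lemma}\label{lscreen}
Let $(U,\Omega)$ be a screen, let $b\in\Omega$, and let $E\subset U$ be compact.
Suppose that $u\ge0$ is continuous on $\overline U\cup\overline\Omega$ and
subharmonic in $U\cup\Omega$, and that $u\le H+tL$ in $\Omega$, where $H$ is
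harmonic and $t\ge0$. Then
$$
\max_Eu\le C(|H(b)|+t),
$$
with $C$ independent of $u$, $H$ and $t$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a harmonic majorant of $L$ in $\Omega$. The least harmonic
majorant of $u$ in $\Omega$ is $z\mapsto\int u\,d\omega_\Omega^z$. Hence, by
(S2) and Harnack's inequality, for $a\in E$ we have
$u(a)\le\int u\,d\omega_U^a\lesssim\int u\,d\omega^b_\Omega\le H(b)+t\Lambda(b)$.
\end{proof}

For a dyadic arc $I\subset\TT$, including $I=\TT$, set
$$
Q(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\qquad
T(I)=\{w\in Q(I):|w|<1-|I|/2\}.
$$
The boxes $T(I)$ form a partition of $\DD$. The next lemma shows that a maximal
function of $H+\ve L$, defined through medians as in the work of John and
Str\"omberg (see \cite{Str}), has a majorant of the same form.

\begin{lemma}\label{ldyad}
Let $H\in C(\overline\DD)$ be harmonic in $\DD$, $H(0)=0$, $\ve>0$, and let
$h=H+\ve L\ge0$. Then there exist a bounded harmonic function $H_1$ with
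$H_1(0)=0$ and numbers $m(I)>0$, indexed by dyadic arcs, such that
\begin{itemize}
\item[(a)] $m(I)\ge m(J)$ whenever $I\subset J$;
\item[(b)] $m(I)\le H_1+C\ve L$ on $T(I)$, with an absolute constant $C$;
\item[(c)] the points $\zeta\in I$ such that $h(r\zeta)\le m(I)$ for some
$r\in[1-|I|/2,1)$ form a set of measure at least $|I|/12$.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity we may take $\ve=1$. By \eqref{kor},
$$
h_I:=\frac1{|I|}\Bigl(\int_IH+2K\kappa(I)\Bigr)\ge\log\frac e{|I|}\ge1.
$$
For a dyadic arc $J$ and an integer $k\ge0$, let $E_k(J)$ be what remains of $J$
after removing all dyadic arcs $I\subset J$ with $h_I<2^k$. Call $J$
{\it $k$-heavy} if $|E_k(J)|\ge|J|/2$; in this case $h_J\ge2^k$. The circle is
$0$-heavy. Let $k(I)$ be the largest $k$ for which $I$ is contained in a
$k$-heavy arc. We will take $m(I)=C_12^{k(I)}$ with a large absolute constant
$C_1$, so that (a) holds.

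Let $\mathcal F_k$ be the family of maximal $k$-heavy arcs, and define on $\TT$
$$
\Phi=3H+\sum_{k\ge0}2^k\sum_{J\in\mathcal F_k}b_{k,J},\qquad
b_{k,J}=\one_J-\frac{|J|}{|E_k(J)|}\one_{E_k(J)}.
$$
Since $H$ is uniformly continuous, $h_I\ge h_J$ for all dyadic $I\subset J$ once
$J$ is short enough, and for such $J$ we have $b_{k,J}=0$. So the sum is finite,
$\Phi$ is bounded, and $\int_\TT\Phi=0$.

Let $I$ be dyadic. The mean of $b_{k,J}$ over $I$ vanishes unless
$I\subsetneq J$. If $I\subsetneq J$, this mean is at least $-1$, and it equals $1$
when $2^k>h_I$. Thus the terms with $2^k\le h_I$ contribute at least $-2h_I$ to
the mean of $\Phi$ over $I$, and those with $2^k>h_I$ contribute at least
$2^{k(I)}-h_I$. Therefore,
\begin{equation}\label{Phi}
\int_I\Phi\ge2^{k(I)}|I|-6K\kappa(I).
\end{equation}
An arbitrary arc $J$ splits into dyadic arcs, boundedly many of each length,
whence $\int_J\Phi\ge-C\kappa(J)$. If, moreover, $J\supset I$, then by \eqref{Phi}
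$\int_J\Phi\ge2^{k(I)}|I|-C\kappa(J)$.

Let $w\in T(I)$, and let $J_s$ be the arc where the Poisson kernel of $w$ exceeds
$s$. Then $J_s\supset I$ for $s<c/|I|$, $J_s=\emptyset$ for $s>2/(1-|w|)$, and
$\int_0^\infty|J_s|\,ds=1$. By Jensen's inequality,
$\int_0^\infty\kappa(J_s)\,ds\le\log\frac{2e}{1-|w|}$. Hence the harmonic
extension of $\Phi$ satisfies
$$
\Phi(w)=\int_0^\infty\Bigl(\int_{J_s}\Phi\Bigr)ds\ge c\,2^{k(I)}-CL(w),
$$
which gives (b) with $H_1=(C_1/c)\Phi$.

Finally, $I$ is not $(k(I)+1)$-heavy, so at least half of $I$ is covered by
disjoint dyadic arcs $J\subset I$ with $h_J<2^{k(I)+1}$. Let $J'$ be the middle
third of such an arc and let $r=1-|J|^2/2$. The integral of $H(r\,\cdot)$ over
$J'$ is the average of $\int_{\xi J'}H$, $\xi\in\TT$, against the Poisson kernel
of the point $r$. If $\xi J'\subset J$, then \eqref{kor}, applied to the two arcs of
$J\setminus\xi J'$, gives $\int_{\xi J'}H\le|J|h_J$. The other $\xi$ have total
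weight $O((1-r)/|J|)=O(|J|)$, and for them
$\int_{\xi J'}H=-\int_{\TT\setminus\xi J'}H\le K$. Since $L(r)\lesssim h_J$, the
mean of $h(r\,\cdot)$ over $J'$ is $O(h_J)$. As $h\ge0$, we get
$h(r\zeta)\le C_12^{k(I)}$ on at least half of $J'$. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{th1}}

\subsection*{(i)$\Rightarrow$(ii)}
Suppose that $f$ is cyclic and $(U,\Omega)$ is a screen. Clearly, $f$ has no
zeros. Take $a\in U\cap\partial G$, a disc $D$ centered at $a$ with
$\overline D\subset U$, and polynomials $p_n$ such that $p_nf\to\sqrt{z-a}\,f$ in
$A^2(G)$. Then $|p_nf|+|f|\lesssim1/d$, and by \eqref{koebe},
$$
\log^+|p_n|\le-\log|f|+CL\qquad\text{in }G.
$$
By Lemma~\ref{lscreen}, the $p_n$ are uniformly bounded in $D$. A subsequence
converges to a function $q$ analytic in $D$. We have $q^2=z-a$ in $D\cap G$ and
hence in $D$, which is absurd.

\subsection*{(ii)$\Rightarrow$(iii)}
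Assuming that (iii) fails for some $\ve$, we construct a screen.

{\it Step 1: duality.} In the real space $C(\partial G)\times C_0(G)\times C_0(G)$
consider the convex cone of the triples
$$
\bigl(u|_{\partial G},\ (u-H)/L,\ -H/L\bigr),
$$
where $H\in\mathcal H$ and $u$ is continuous and subharmonic in $\CC$. This cone
misses the open convex set $\{(x,y_1,y_2):\min x>1,\ \sup y_1<\ve,\ \sup y_2<\ve\}$,
since otherwise $\max(u,0)$ would satisfy (iii). So there is a nonzero continuous
functional
$$
\int x\,d\sigma_0-\int y_1L\,d\sigma-\int y_2L\,d\eta
$$
which is nonpositive on the cone and nonnegative on the open set. The latter
property shows that the three measures are positive and (take $y_j=\ve/(2L)$) that
$\sigma_0\ne0$. Normalize $\sigma_0$ to have mass one and put $\tau=\sigma+\eta$.
Then $\int L\,d\tau<\infty$, $\tau$ annihilates $\mathcal H$, and
\begin{equation}\label{jens}
\int_{\partial G}u\,d\sigma_0\le\int_Gu\,d\sigma
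\end{equation}
for all $u$ as above. In particular, $\sigma(G)=1$.

{\it Step 2: we may assume that $\eta$ is discrete.} Choose a set
$Z\subset G\setminus\{o\}$ without limit points in $G$ and a Borel map
$z\mapsto z'$ from $G$ to $Z$ which moves points by pseudohyperbolic distance at most
$1/6$. Let $B$ be the pseudohyperbolic disc of radius $1/2$ about $z$. By
Harnack's inequality, $\omega_B^{z'}\le2\omega_B^z$. Replace each unit mass
$\delta_z$ in $\eta$ by the sum of the positive measures $\frac12\delta_{z'}$ and
$\omega_B^z-\frac12\omega_B^{z'}$. Leave the first part in place and repeat the
procedure with the second one, and so on. This preserves the integrals of bounded
harmonic functions. Only the fraction $2^{-n}$ of the mass moves more than $n$
times, and each move changes $L$ by a bounded amount. In the limit we get a measure on
$Z$ which integrates $L$ and can replace $\eta$ in all conclusions of Step~1.

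Put $N=\tau(G)$. Using dilations in $\DD$ and dominated convergence, we see that
\begin{equation}\label{repr}
\int H\,d\tau=NH(o)\qquad\text{for all $H$ harmonic in $G$ with }|H|\lesssim L.
\end{equation}

{\it Step 3: the domain $\Omega$.} Write $p_\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta)$ and
$$
s(z)=N\log|z-o|-p_{\sigma_0}(z)-p_\eta(z).
$$
This function is superharmonic in $\CC\setminus\{o\}$. Applying \eqref{jens} to
truncated logarithms, we get $p_{\sigma_0}\le p_\sigma$. By \eqref{koebe} and
\eqref{repr}, $p_\tau(z)=N\log|z-o|$ for $z\notin G$. Hence,
\begin{equation}\label{off}
s=p_\sigma-p_{\sigma_0}\ge0\qquad\text{on }\CC\setminus G.
\end{equation}
Near infinity $s$ is harmonic, nonnegative and tends to $0$, so it vanishes there.

Let $\Omega=\{s<0\}$. In $G$ the function $s$ is harmonic except at $o$, where it
tends to $-\infty$, and at the atoms of $\eta$, where it tends to $+\infty$. Thus
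$\Omega$ is an open subset of $G$ containing $o$, and $s$ is harmonic in
$\Omega\setminus\{o\}$. By lower semicontinuity, $s(z)\to0$ as $z\in\Omega$
approaches $\partial\Omega$. It follows that $\Omega$ is connected and
$\min(s,0)=-Ng_\Omega(\cdot,o)$, where $g_\Omega$ is the Green function extended by zero.

To verify (S3) it is enough, by the Riesz decomposition theorem, to show that
$\int_\Omega g_\Omega(\cdot,o)\Delta L<\infty$. For $z\in G$ the function
$g_G(z,\cdot)+\log|z-\cdot|$ is bounded and harmonic in $G$, so by \eqref{repr}
$$
-s(z)\le p_\tau(z)-N\log|z-o|=Ng_G(z,o)-\int g_G(z,\zeta)\,d\tau(\zeta).
$$
With $w=\psi(z)$ and $\xi=\psi(\zeta)$ we have
$$
2g_G(z,\zeta)\ge\frac{(1-|w|^2)(1-|\xi|^2)}{|1-\bar w\xi|^2}
\ge(1-|w|^2)\re\frac{1+\bar w\xi}{1-\bar w\xi}-\frac{(1-|w|^2)^2}{|1-\bar w\xi|^2}.
$$
Using \eqref{repr} once more, we obtain
$$
\frac{-2s(z)}{(1-|w|^2)^2}\le N\,\frac{\log|w|^{-2}-1+|w|^2}{(1-|w|^2)^2}
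+\int\frac{d\tau(\zeta)}{|1-\bar w\psi(\zeta)|^2}.
$$
The right-hand side is integrable over $\DD$, because
$\int_\DD|1-\bar w\psi(\zeta)|^{-2}dA(w)\lesssim L(\zeta)$. Since
$\Delta L\,dA(z)=4(1-|w|^2)^{-2}dA(w)$, condition (S3) follows.

{\it Step 4: the domain $U$.} We claim that $s(a)>0$ for some $a\in\partial G$.
Otherwise $p_{\sigma_0}=p_\sigma$ on $\partial G$ by \eqref{off}. The restriction
of $p_\sigma$ to $\partial G$ is finite and continuous by \eqref{koebe} and
dominated convergence. By the continuity principle, $p_{\sigma_0}$ is then continuous
in $\CC$. So $p_\sigma-p_{\sigma_0}$ is nonnegative, upper semicontinuous,
subharmonic in $G$ and zero on $\partial G$. It must vanish in $G$, which
contradicts $\sigma(G)=1$.

Let $U$ be the component of the bounded open set $\{s>0\}$ which contains $a$.
Only (S2) is left to check. The function $g=p_{\omega_U^a}-\log|\cdot-a|$ is
nonnegative, equals $g_U(\cdot,a)$ in $U$, and vanishes quasi-everywhere off $U$.
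Fix a closed disc $\overline D\subset U$ centered at $a$. For small $c>0$ we have
$cg\le\min(s,1)$ on $\partial D$ and hence, by the maximum principle, in
$U\setminus\overline D$. The functions
$$
s_1=\min(s,1)-cg,\qquad s_2=\min(s,0)
$$
are finite and superharmonic in $\CC\setminus(\overline D\cup\{o\})$, an open set
containing $\partial U$. There $s_1\ge s_2$ quasi-everywhere, and so everywhere. On
$\partial U$ we have $s\le0$, whence $s_1=s_2$. By the de la Vall\'ee Poussin theorem,
$$
2\pi c\,\omega_U^a\le-\Delta s_1\le-\Delta s_2=2\pi N\omega_\Omega^o
\qquad\text{on }\partial U.
$$
Thus, $(U,\Omega)$ is a screen.

\subsection*{(iii)$\Rightarrow$(i)}
We may assume that $\overline G\subset D(0,1/4)$. Multiplying the functions in
(iii) by $2$ and mollifying, we obtain for every $\ve>0$ a function $H\in\mathcal H$
and a smooth subharmonic function $u\ge0$ on $\CC$ such that
$$
u\ge2\ \text{ on }\partial G,\qquad u\le h=H+\ve L\ \text{ in }G.
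$$
Take $H_1$ and $m(I)$ from Lemma~\ref{ldyad}, and set $m(z)=m(I)$ when
$\psi(z)\in T(I)$. The functions $H$ and $H_1$ vanish at $o$ and are at least
$-C\ve L$. By Harnack's inequality, they tend to zero locally uniformly in $G$ as
$\ve\to0$, and so does $m$. Put
$$
G_t=\{z\in G:m(z)\le t\},\qquad t\ge1.
$$
Then $G_1$ contains any given compact subset of $G$ if $\ve$ is small. We always
assume that $o\in G_1$ and $u(o)<2$; in particular, $u$ is nonconstant and hence unbounded.
By Lemma~\ref{ldyad}\,(a),\,(c), $\psi(G_t)$ is a finite union of boxes, starlike
about the origin. So $\overline{G_t}$ is a continuum in $G$ containing
$\{|\psi|\le1/2\}$. Our length scale is
$$
\rho(z)=\min_{k=0,1,\dots}\ \max\bigl\{d(z),\ \dist(z,G_{2^k}),\
\dist(z,\{u\ge2^{k+1}\})\bigr\},\qquad z\in\CC.
$$
It is a positive $1$-Lipschitz function. Taking $k=0$, we see that $\rho<1/2$ in
$G$ and $\rho=d$ on $G_1$. Taking the least $k$ with $m(z)\le2^k$, we see that
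\begin{equation}\label{local}
u\le4m(z)+2\ \text{ in }D(z,\rho(z))\qquad\text{if }z\in G\text{ and }\rho(z)>d(z).
\end{equation}

The cyclic vector will be produced by means of the next two lemmas. In their
proofs the implied constants depend only on $G$ and $\psi$, and not on $\ve$ or $u$.

\begin{lemma}\label{lhardy}
For every real Lipschitz function $\alpha$ with compact support in $\DD$,
$$
\int\frac{\alpha^2}{\rho^2}\lesssim
\int\Bigl(|\nabla\alpha|^2+\alpha^2\frac{|\nabla u|^2}{(1+u)^2}\Bigr).
$$
\end{lemma}

\begin{lemma}\label{lappr}
There exists $\delta\in(0,1)$ with the following property. If $g$ is analytic in
$G$ and $\int_G|g|^2d^{-\delta}<\infty$, then there are polynomials $q_n$ and
functions $F_n$, invertible in $H^\infty(G)$, such that $F_n\to1$ pointwise,
$|F_n|^2\le e^{\delta L/4}$, and
$$
\int_G|q_n-g|^2|F_n|^2|\psi'|^\delta\to0.
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lhardy}]
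Let $\beta$ be a real Lipschitz function with compact support in $\DD$, and let
$t\ge1$. By the maximum principle, the components of $\{u<t\}$ are simply
connected. So \eqref{anc} gives
\begin{equation}\label{up}
\int_{\{u<t\}}\frac{\beta^2}{\dist(\cdot,\{u\ge t\})^2}\lesssim\int|\nabla\beta|^2
\qquad\text{if }\beta=0\text{ on }\{u\ge t\}.
\end{equation}
We are going to show that
\begin{equation}\label{down}
\int\frac{\beta^2}{\max\{d,\dist(\cdot,G_t)\}^2}\lesssim\int|\nabla\beta|^2
\qquad\text{if }\beta=0\text{ on }\{u\le t\}.
\end{equation}

Put $B=\beta\circ\psi^{-1}$ and let $m(I)\le t$. If $\zeta$ is one of the points
in Lemma~\ref{ldyad}\,(c), then $B(r\zeta)=0$ for some $r\ge1-|I|/2$. By the
Cauchy--Schwarz inequality,
$$
B(x\zeta)^2\lesssim|I|^{1/2}\int_x^1|\nabla B(r\zeta)|^2(1-r)^{1/2}\,dr,\qquad
1-\tfrac34|I|<x<1-\tfrac12|I|.
$$
These points $x\zeta$ fill a subset of $T(I)$ of area comparable to $|I|^2$. Let
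$T^*(I)$ be a hyperbolic disc centered in $T(I)$, of a fixed radius so large that
it contains $\psi(D(z,d(z)/3))$ whenever $\psi(z)\in T(I)$. We integrate the last
estimate and use the Poincar\'e inequality in $T^*(I)$ to get
$$
\frac1{|I|^2}\int_{T^*(I)}B^2\lesssim\int_{T^*(I)}|\nabla B|^2+
\int_{Q(I)}|\nabla B(w)|^2\Bigl(\frac{1-|w|}{|I|}\Bigr)^{1/2}dA(w).
$$
The discs $T^*(I)$ have bounded overlap, and
$\sum_{I:\,w\in Q(I)}((1-|w|)/|I|)^{1/2}\lesssim1$. The discs with $m(I)\le t$ cover
$\psi(G^*)$, where $G^*=\{z:\dist(z,G_t)<d(z)/4\}\subset G$. Summing over these
$I$ and using \eqref{koebe}, we obtain
\begin{equation}\label{star}
\int_{G^*}\frac{\beta^2}{d^2}\lesssim\int|\nabla\beta|^2.
\end{equation}
The function $\chi=\min\{1,4\dist(\cdot,G_t)/d\}$ equals $1$ off $G^*$, and
$|\nabla\chi|\lesssim1/d$ on $G^*$. By \eqref{star},
$\int|\nabla(\chi\beta)|^2\lesssim\int|\nabla\beta|^2$. Furthermore, $\chi\beta$
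vanishes on $\overline{G_t}$. The map $z\mapsto1/(z-o)$ sends the complement of this
continuum in the Riemann sphere onto a bounded open set with simply connected
components, and it is bi-Lipschitz on $\DD\setminus\{|\psi|<1/2\}$. Hence
\eqref{anc} yields
$$
\int_{\DD\setminus G^*}\frac{\beta^2}{\dist(\cdot,G_t)^2}
\lesssim\int|\nabla(\chi\beta)|^2\lesssim\int|\nabla\beta|^2.
$$
Together with \eqref{star}, this proves \eqref{down}.

Now choose Lipschitz functions $\theta_k$, $k\ge0$, on $[0,\infty)$ such that
$\theta_0$ is supported in $[0,2]$, $\theta_k$ is supported in $[2^{k-1},2^{k+1}]$
for $k\ge1$, $\sum\theta_k^2=1$, and $\sum\theta_k'(t)^2\lesssim(1+t)^{-2}$. Put
$\beta_k=\alpha\,\theta_k(u)$. By its definition, $\rho\ge\dist(\cdot,\{u\ge2\})$
and, for every $k\ge1$,
$$
\rho\ge\min\bigl\{\max\{d,\dist(\cdot,G_{2^{k-1}})\},\
\dist(\cdot,\{u\ge2^{k+1}\})\bigr\}.
$$
Therefore, \eqref{up} and \eqref{down} give
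$\int\beta_k^2\rho^{-2}\lesssim\int|\nabla\beta_k|^2$ for all $k\ge0$. The lemma
follows by summation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lappr}]
Set $\varphi=u-\log(1+u)$. Then $0\le\varphi\le u$ and
$\Delta\varphi\ge|\nabla u|^2/(1+u)^2$. Let $v$ be a complex Lipschitz function
with compact support in $\DD$. For $X=\partial_x-i\varphi_y$ and
$Y=\partial_y+i\varphi_x$ we have $2e^\varphi\dbar v=(X+iY)(ve^\varphi)$ and
$[X,Y]=i\Delta\varphi$. Integration by parts gives, with $\alpha=|v|e^\varphi$,
$$
4\int|\dbar v|^2e^{2\varphi}
=\int\bigl(|X(ve^\varphi)|^2+|Y(ve^\varphi)|^2+\alpha^2\Delta\varphi\bigr)
\ge\int\bigl(|\nabla\alpha|^2+\alpha^2\Delta\varphi\bigr).
$$
By Lemma~\ref{lhardy}, $\int|v|^2e^{2\varphi}\rho^{-2}\lesssim\int|\dbar v|^2e^{2\varphi}$.
Apply this to $v\rho^{\delta/2}$. Since $|\nabla\rho|\le1$, the term containing
$\dbar\rho$ is absorbed by the left-hand side if $\delta\in(0,1)$ is small enough,
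independently of $\ve$. For such $\delta$, which we now fix,
$$
\int|v|^2e^{2\varphi}\rho^{\delta-2}\lesssim\int|\dbar v|^2e^{2\varphi}\rho^\delta.
$$
Given a bounded function $\Theta$, extend the functional
$\dbar v\mapsto-\int\Theta v$ to $L^2(\DD,e^{2\varphi}\rho^\delta dA)$ by the
Hahn--Banach theorem. As $0\le\varphi\le u$, we get a function $y$ such that
\begin{equation}\label{dbar}
\dbar y=\Theta\ \text{ in }\DD,\qquad
\int_\DD|y|^2e^{-2u}\rho^{-\delta}\lesssim\int_\DD|\Theta|^2\rho^{2-\delta}.
\end{equation}

Fix $n$. Let $0\le\chi\le1$ be supported in $\{z\in G:d(z)\ge1/n\}$, equal to $1$ on
$\{z\in G:d(z)\ge2/n\}$, and satisfy $|\nabla\chi|\le n$. Define an analytic function
$F_n$ by $\log|F_n|=-H-4H_1$, $F_n(o)=1$. Here $\ve<1/n$ is chosen so small that
$G_1$ contains the support of $\chi$ and, by Lemma~\ref{ldyad}\,(b),
$$
|F_n|^2\le e^{-2u-8m}e^{\delta L/4}\qquad\text{in }G.
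$$
The function $F_n$ is invertible in $H^\infty(G)$, and $F_n\to1$ as $n\to\infty$.
Solve \eqref{dbar} with $\Theta=g\,\dbar\chi$. Since $\rho=d$ on $G_1$,
\begin{equation}\label{small}
\int_\DD|y|^2e^{-2u}\rho^{-\delta}\lesssim
\gamma_n:=\int_{G\cap\{d\le2/n\}}|g|^2d^{-\delta},
\end{equation}
and $\gamma_n\to0$. The function $q=\chi g-y$ is analytic in $\DD$.

Put $W=|\psi'|^\delta e^{\delta L/4}$. By \eqref{koebe}, $W\lesssim d^{-\delta}$.
Also, $\int_GW^{2/\delta}=\int_\DD e^{L/2}<\infty$, so by H\"older's inequality
\begin{equation}\label{morrey}
\int_{G\cap D(\zeta,r)}W\lesssim r^{2-\delta},\qquad\zeta\in\CC,\ r>0.
\end{equation}
Let $E=\{z\in G:\rho(z)>2d(z)\}$. On $G\setminus E$ we have
$W\lesssim\rho^{-\delta}$. Hence, by \eqref{small},
$$
\int_G|q-g|^2|F_n|^2|\psi'|^\delta\lesssim\gamma_n+\int_E|y|^2e^{-8m}W.
$$
If $z\in E$, then the disc $D(z,\rho(z)/4)$ lies in $\DD$, and
$\rho>\frac34\rho(z)>d$ on it. So this disc misses $G_1$, and $y$ is analytic there.
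By the mean value inequality and \eqref{local},
$$
|y(z)|^2e^{-8m(z)}\lesssim\frac1{\rho(z)^2}\int_{D(z,\rho(z)/4)}|y|^2e^{-2u}.
$$
For $\zeta$ in this disc, $\rho(\zeta)\asymp\rho(z)$ and $z\in D(\zeta,\rho(\zeta))$.
Fubini's theorem, \eqref{morrey} and \eqref{small} now give
$$
\int_E|y|^2e^{-8m}W\lesssim\int_\DD|y|^2e^{-2u}\rho^{-\delta}\lesssim\gamma_n.
$$
We take for $q_n$ a Taylor polynomial of $q$ with $|q_n-q|<1/n$ on $G$.
\end{proof}

We can now construct a cyclic vector. The functions $\psi^j\psi'$, $j\ge0$, form
an orthogonal basis of $A^2(G)$. Let $e_1,e_2,\dots$ be a sequence in which each of
them occurs infinitely often, and let $f_0=(\psi')^{\delta/2}$. We define
inductively functions $f_N$ and polynomials $p_N$ such that $f_N/f_0$ is invertible in
$H^\infty(G)$ and
\begin{equation}\label{ind}
\|f_N-f_{N-1}\|<2^{-N},\qquad\|p_jf_N-e_j\|<1/j,\quad1\le j\le N.
\end{equation}
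Given $f_{N-1}$, set $g=e_N/f_{N-1}$. By \eqref{koebe}, $|g|^2d^{-\delta}$ is at most a
constant times $|\psi'|^2(1-|\psi|^2)^{-\delta}$, so Lemma~\ref{lappr} applies and gives
$\|q_nF_nf_{N-1}-F_ne_N\|\to0$. By dominated convergence, $F_ne_N\to e_N$ and
$F_nf_{N-1}\to f_{N-1}$ in $A^2(G)$. Thus \eqref{ind} holds with
$f_N=F_nf_{N-1}$ and $p_N=q_n$ for large $n$.

The limit $f=\lim f_N$ satisfies $\|p_jf-e_j\|\le1/j$ for all $j$. Hence $f$ is
cyclic, and Theorem~\ref{th1} is proved.\hfill\qed

\section{Proof of Theorem~\ref{th2}}

We obtain the crescent by conformal sewing. Its hole $V$ will satisfy
$\omega_V\le C\omega_G$, which rules out cyclic vectors in $H^2(G)$. However, as seen
from $G$, most of $\omega_V$ near the vertex will be carried by a very large
number of scattered arcs, and this will rule out screens.

\subsection*{The domain}
For $j\ge1$ divide $[2^{-j},2^{-j+1}]$ into $N_j=2^{4^j}$ equal intervals. Number all
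these intervals from right to left as $I_k=[c_k,c_{k-1}]$, $k\ge1$, so that $c_0=1$.
Choose $x_k>0$ with $x_k\le c_{k-1}-c_k$ and $x_{k+1}\le x_k/(8k)$. Define an
increasing homeomorphism $\gamma:\RR\setminus\{0\}\to\RR\setminus[-1,0]$ by
$$
\gamma(x)=\begin{cases}x-1,&x<0,\\ x+c_k,&2x_{k+1}\le x\le x_k,\ k\ge1,\\
x+1,&x\ge2x_1,\end{cases}
$$
and by linearity on the intervals $[x_k,2x_k]$. Put $\gamma(\infty)=\infty$. Note that
$\gamma'\ge1$ and $|\gamma(x)-x|\le1$.

Sew the lower half-plane $\Pi_-$, with coordinate $z$, to the upper half-plane
$\Pi_+$, with coordinate $w$, identifying $x$ with $\gamma(x)$ for
$x\in(\RR\setminus\{0\})\cup\{\infty\}$. The map $\gamma$ is locally bi-Lipschitz, also
at $\infty$ in the coordinates $1/z$, $1/w$. By the sewing theorem
\cite[Section II.7]{LV}, applied locally, the conformal structures of $\Pi_\pm$ extend
across the seam, and we get a simply connected Riemann surface. It carries a
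nonconstant bounded subharmonic function: the harmonic measure of $(-1,0)$ in the
half-disc of $\Pi_+$ on this diameter, extended by zero. So we may identify the
surface with $\DD$. Let $V$, $G$ and $\Gamma$ be the images of $\Pi_-$, $\Pi_+$ and the
seam. By reflection, the map $\Pi_+\to G$ extends conformally across $(-1,0)$ and sends
this interval onto an arc of $\TT$.

For small $x>0$ the three semicircles $\{|z|=x\}$, $\{|w|=\gamma(x)\}$ and
$\{|w+1|=x\}$ form a cross-cut of $\DD$, of length $\ell(x)$, say. The parts of $\DD$ cut
off by these cross-cuts contain both ends of $\Gamma$; as $x\to0$, they decrease and leave
every compact subset of $\DD$. By the length--area inequality,
$$
\int_0\ell(x)^2\min\Bigl\{\frac1x,\frac{\gamma'(x)}{\gamma(x)}\Bigr\}dx<\infty.
$$
The integral of the minimum over $[x_k,2x_k]$ is at least $(c_{k-1}-c_k)/(3c_{k-1})$,
and these numbers have infinite sum. Hence $\liminf_{x\to0}\ell(x)=0$, and the parts
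cut off shrink to a point $\zeta_0\in\TT$. Thus $\Gamma\cup\{\zeta_0\}$ is a Jordan curve
bounding $V$, the domain $G=\DD\setminus\overline V$ is a crescent, and $(-1,0)$
corresponds to $\TT\setminus\{\zeta_0\}$.

\subsection*{The Hardy space}
For suitable poles, the measures $\omega_V$ and $\omega_G|_\Gamma$ are
$dx/(\pi(1+x^2))$ and $\gamma'(x)\,dx/(\pi(1+\gamma(x)^2))$. So $\omega_V\le C\omega_G$.
Suppose that $f$ is cyclic in $H^2(G)$; then $f$ has no zeros. If $p$ is a polynomial and
$\|pf\|_{H^2(G)}\le1$, then
$$
\log^+|p|\le|pf|^2+|f|^2-\log|f|\qquad\text{in }G.
$$
Passing to least harmonic majorants, we see that $\int\log^+|p|\,d\omega_G$, and with it
$\int\log^+|p|\,d\omega_V$, is bounded independently of $p$. For a fixed $a\in V$
we conclude that $|p(a)|\lesssim\|pf\|_{H^2(G)}$ for all polynomials $p$. This fails for
$p(\zeta)=1-(\zeta-a)p_n(\zeta)$ when $p_nf\to f/(\zeta-a)$. So the shift is not cyclic on
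$H^2(G)$.

\subsection*{The Bergman space}
Suppose that $(U,\Omega)$ is a screen for $G$. Since $\omega_U$ is carried by
$\overline\DD$, we have $U\subset\DD$. So $U$ meets $\Gamma$ and contains a point
$a\in V$. From now on we use the coordinates $z$ and $w$ in $V$ and $G$, take
$\psi=(w-i)/(w+i)$, and denote by $P[\,\cdot\,]$ the Poisson integral in $\Pi_+$.

Fix $k$ and put $\alpha=2x_{k+1}$, $\beta=x_k$, $\eta=\alpha/\beta\le1/(4k)$. Let
$B_k\subset\Pi_+$ be the half-disc with diameter $[\alpha+c_k,\beta+c_k]\subset I_k$.
The coordinate $z$ extends across $(\alpha,\beta)$ to $B_k$ as $z=w-c_k$, and
$$
S(z)=\Bigl(\frac{z-\alpha}{z-\beta}\Bigr)^{2/3}
$$
maps $\Pi_-\cup(\alpha,\beta)\cup B_k$ conformally onto the upper half-plane, with
$S(0)=\eta^{2/3}$. Set
$$
v_k=\frac{\im S}{\beta\,|S-\eta^{2/3}|^2}
$$
in this domain and $v_k=0$ in the rest of $\DD$. Then $v_k$ is continuous and
subharmonic in $\DD$, and
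\begin{equation}\label{va}
\lim_{k\to\infty}v_k(a)=\tfrac23\im(1/a)>0.
\end{equation}
On $(\alpha,\beta)$ we have $\arg S=2\pi/3$, whence $v_k\le1/(\beta|S|)$ and
$\int_\alpha^\beta v_k\,dx\le3$. By the maximum principle, $v_k\le P[\mu_k]$ in $B_k$
for some absolutely continuous measure $\mu_k\ge0$ on $I_k$ of mass $3$. Next, $S$
extends from $\Pi_-$ to a univalent function in $\{|z|<\alpha\}$, real on the real
axis, and $|S'(0)|\asymp\eta^{-1/3}/\beta$. By the Koebe theorems,
\begin{equation}\label{pole}
v_k(z)\lesssim\eta^{1/3}\frac{|\im z|}{|z|^2},\qquad z\in\Pi_-,\ |z|\le r:=\alpha/2.
\end{equation}

We remove the singularity of $v_k$ at $\zeta_0$ as follows. The coordinate $z$ also
extends across $(-r,0)$, as $z=w+1$, to the half-disc
$B_k'=\{w\in\Pi_+:|w+1|<r\}$. In this way the slit disc $R=D(0,r)\setminus[0,r)$
becomes a subdomain of our surface, the upper edge of the slit lying on $\TT$. Fix,
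independently of $k$, a positive harmonic function $Y$ in $D(0,1)\setminus[0,1)$ whose
boundary values are continuous and vanish outside the upper edge of $[1/4,3/4]$. Put
$y_k=C\eta^{1/3}r^{-1}Y(z/r)$ in $R$ and $y_k=0$ in $\DD\setminus R$. By \eqref{pole} and
Hopf's lemma, $y_k\ge v_k$ on $R\cap\{r/4<|z|<3r/4\}$ if $C$ is a large constant.
Therefore the function
$$
u_k=\begin{cases}y_k&\text{in }R\cap\{|z|<r/2\},\\
\max(v_k,y_k)&\text{elsewhere in }\DD\end{cases}
$$
is nonnegative and subharmonic in $\DD$ and continuous on $\overline\DD$. For large $k$
we have $u_k(a)=v_k(a)$. In $G$ the function $y_k$ vanishes off $B_k'$ and is
$O(\eta^{1/3}/r)$. Hence
\begin{equation}\label{uk}
u_k\le\one_{B_k}P[\mu_k]+P[\nu_k]\qquad\text{in }G,
\end{equation}
where $\nu_k$ is a multiple of length on $[-1-r,-1+r]$, of mass $O(k^{-1/3})$.

Now fix $j$, and let $u$, $\mu$, $\nu$ be the arithmetic means of $u_k$, $\mu_k$, $\nu_k$
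over the $N_j$ indices $k$ with $I_k\subset[2^{-j},2^{-j+1}]$. Let $\lambda$ be the
uniform measure of mass $3$ on $[2^{-j},2^{-j+1}]$, and put $H=P[\mu-\lambda+\nu]$. The
measures $\mu$ and $\lambda$ give the same mass to each $I_k$, and so
$$
|P[\mu-\lambda](w)|\lesssim\frac{2^{-j}}{N_j(\im w)^2}.
$$
In particular, $H\to0$ pointwise as $j\to\infty$. If $\im w\ge N_j^{-1/2}$, then $w$
lies in none of the half-discs $B_k$ involved, and \eqref{uk} gives
$u(w)\le H(w)+C2^{-j}$. If $\im w<N_j^{-1/2}$, then $4^j\lesssim L(w)$, and \eqref{uk} gives
$u(w)\le H(w)+P[\lambda](w)\le H(w)+3\cdot2^j$. In both cases
$$
u\le H+C2^{-j}L.
$$
By Lemma~\ref{lscreen}, $u(a)\to0$ as $j\to\infty$, contrary to \eqref{va}. So there is
no screen for $G$, and the shift is cyclic on $A^2(G)$ by Theorem~\ref{th1}.\hfill\qed

\begin{remark}
{\rm Theorem~\ref{th1} holds, with the same conditions (ii) and (iii), for the spaces
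$A^p(G)$, $0<p\le2$. Indeed, the proof of (i)$\Rightarrow$(ii) works for every $p$, with
$d^{-2/p}$ in place of $1/d$. Conversely, the isometry
$f\mapsto(f\circ\psi)(\psi')^{2/p}$ identifies multiplication by $\psi^{-1}$ on $A^p(\DD)$
with the shift on $A^p(G)$, and for $p\le2$ the space $A^2(\DD)$ is continuously and densely
embedded in $A^p(\DD)$. For $p>2$ we have proved only that (ii) is necessary.}
\end{remark}

\end{document}
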